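\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cond}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}_{\eta,x}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\D}{\mathcal{D}_{\eta,x}}
\newcommand{\hD}{\widehat{\mathcal{D}}_{\eta,x}}
\newcommand{\Ds}{\mathcal{D}^{\mathrm{stat}}_{\eta,x}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}

\title{Mixing times of random walks with backtracking\\ on dynamic configuration models}
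\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Take a configuration model with $n$ vertices and $m$ edges, and rewire a fraction $\alpha_n$ of its edges at every step. Avena, G\"ulda\c{s}, van der Hofstad and den Hollander found the mixing time of the non-backtracking walk on this graph, and asked what happens when backtracking is allowed. We answer this question. If the degrees are at least $2$, their mean stays away from $2$, and their size-biased logarithmic moment is bounded, then for $(\log n)^{-2}\ll\alpha_n\ll1$ the $\varepsilon$-mixing time of simple random walk is asymptotic to $\sqrt{2\log(1/\varepsilon)/((1-n/m)\alpha_n)}$. For slower dynamics, cutoff on the static graph yields a one-sided or two-sided cutoff with an explicit profile. On regular graphs the profile is the Laplace transform of the area under a random walk path, and for degree $2$ this gives a new time scale, $\alpha_n^{-2/3}$. The proof follows the rewired edges on the loop-erased path of the walk. Such an edge gives the law of the walk a bounded density, which the expansion of large sets then flattens.
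\end{abstract}

\section{Introduction and main results}

\subsection{Motivation and background}

On a sparse random graph with $n$ vertices, a random walk from a typical starting point needs of order $\log n$ steps to reach equilibrium. The constant, and the cutoff phenomenon, were obtained by Lubetzky and Sly~\cite{LS} for regular graphs, and by Berestycki, Lubetzky, Peres and Sly~\cite{BLPS} and Ben-Hamou and Salez~\cite{BHS} for more general degrees. Mixing on graphs that change while the walk moves has been studied for dynamical percolation (Peres, Stauffer and Steif~\cite{PSS}, Olesker-Taylor and Sousi~\cite{OS}), for regenerating digraphs (Caputo and Quattropani~\cite{CQ}), and for the \emph{dynamic configuration model}, which is our subject.

This last model, in which a fraction $\alpha_n$ of the edges is rewired per step, is due to Avena, G\"ulda\c{s}, van der Hofstad and den Hollander~\cite{AGHH1}. They proved that the walk \emph{without backtracking} has $\varepsilon$-mixing time $[1+o(1)]\sqrt{2\log(1/\varepsilon)/\alpha_n}$ when $(\log n)^{-2}\ll\alpha_n\ll1$. In~\cite{AGHH2} they treated slower dynamics and found a trichotomy. With Nagy~\cite{AGHHN} they weakened the degree assumptions, and showed for a class of rewiring rules that the dynamic distance to equilibrium is asymptotically the static one times the probability that no rewired edge has been crossed.

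All three papers use that a non-backtracking walk is close to stationary once it has crossed a rewired edge. This is false for simple random walk, which may cross back. The walk with backtracking was posed as an open problem in \cite[Section 1.4, item 7]{AGHH1} and again in \cite[Section 1.4, item 4]{AGHH2}. Olesker-Taylor and Sousi \cite[Section 1]{OS} suggested waiting until the walk crosses a rewired edge and then escapes, and left this approach open. We know of no later solution.

In this paper we find the mixing profile of simple random walk in all three regimes of the trichotomy. For fast dynamics, backtracking multiplies the mixing time by $(1-n/m)^{-1/2}$, where $m$ is the number of edges. We need neither the bounded mean degree nor the bounded second moment assumed in~\cite{AGHH1}. When all degrees equal $2$, backtracking changes the order of the mixing time.

\subsection{Model}

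\subsubsection{Configuration model}

Let $V$ be a set of $n$ vertices. Vertex $v$ carries a set $H(v)$ of $d(v)$ half-edges, $H$ is the union of these sets, and $v(h)$ is the vertex carrying $h\in H$. We assume that $|H|=\ell=2m$ is even. A \emph{configuration} is an involution $\eta$ of $H$ without fixed points, and the pairs $\{h,\eta(h)\}$ are its edges. In the configuration model $\eta$ is uniformly distributed. Put
\begin{equation}
\pi(v)=\frac{d(v)}{\ell},\qquad \sigma_n=1-\frac nm,\qquad
\lambda_n=\sum_{v\in V}\pi(v)\log d(v),\qquad \rho_n=\sum_{v\in V}\pi(v)^2 .
\end{equation}
Limits are taken as $n\to\infty$, and the index $n$ is often dropped.

\begin{cond}[{\bf Degrees}]
\label{cond}
{\rm (D1)} $d(v)\geq2$ for all $v\in V$. \quad {\rm (D2)} $\liminf_{n\to\infty}\sigma_n>0$.
\end{cond}

\noindent
Condition (D2) says that the mean degree $2m/n$ stays away from $2$.

\subsubsection{Dynamic configuration model}

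The dynamics is that of~\cite{AGHH1}. Fix $k=k(n)$ with $2\leq k<m$, and put $\alpha_n=k/m$. Start from $C_0=\eta$. To obtain $C_t$ from $C_{t-1}$, cut a uniformly chosen set of $k$ edges, call the resulting set of $2k$ half-edges $R_t$, and pair up $R_t$ uniformly at random.

\subsubsection{Random walk with backtracking}

The walk starts at $X_0=x\in V$. At time $t$ it picks $h_t$ uniformly from $H(X_{t-1})$, independently of the graph process, and moves to $X_t=v(C_t(h_t))$. We write $\prob_{\eta,x}$ for the joint law of graph and walk. On a fixed configuration $\eta$ the same rule gives the \emph{static} walk. Its transition matrix $P_\eta$ is reversible with respect to $\pi$.

\subsection{Main theorems}

With $\|\cdot\|_{\TV}=\frac12\|\cdot\|_1$, the dynamic and static distances to equilibrium are
\begin{equation}
\D(t)=\|\prob_{\eta,x}(X_t\in\cdot)-\pi\|_{\TV},\qquad \Ds(t)=\|P_\eta^t(x,\cdot)-\pi\|_{\TV},
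\end{equation}
and the mixing time is $\tmix^n(\varepsilon;\eta,x)=\inf\{t\colon\D(t)\leq\varepsilon\}$. As in \cite{AGHH1,AGHH2,AGHHN}, the initial state is fixed but typical.

\begin{definition}[{\bf With high probability}]
Under $\mu_n$, let $\eta$ be uniform and let $x$ be independent with law $\pi$. An estimate with error $o(1)$ holds \emph{whp} when the error tends to zero in $\mu_n$-probability.
\end{definition}

\begin{theorem}[{\bf Sharp mixing time for fast dynamics}]
\label{thm:fast}
Assume Condition~{\rm\ref{cond}}, and let
\begin{equation}
\label{fast}
\alpha_n\to0,\qquad \alpha_n(\log\ell)^2/\lambda_n^2\to\infty .
\end{equation}
Then, for all $c>0$ and $\varepsilon\in(0,1)$, whp,
\begin{equation}
\D\big(\lfloor c/\sqrt{\alpha_n}\rfloor\big)=\e^{-\sigma_nc^2/2}+o(1),\qquad
\tmix^n(\varepsilon;\eta,x)=[1+o(1)]\sqrt{\frac{2\log(1/\varepsilon)}{(1-n/m)\,\alpha_n}} .
\end{equation}
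\end{theorem}

\noindent
Under the degree conditions of~\cite{AGHH1} we have $\ell=\Theta(n)$ and, by Jensen's inequality, $\lambda_n=\Theta(1)$. The second part of \eqref{fast} is then their condition $\alpha_n(\log n)^2\to\infty$.

\begin{theorem}[{\bf Cutoff for moderate and slow dynamics}]
\label{thm:slow}
Assume Condition~{\rm\ref{cond}}, and let $\rho_n(\log n)^2\to0$ and $\alpha_n(\log n)^2\to\beta\in[0,\infty)$. Assume that there is a $c_*\in(0,\infty)$ such that, for every positive $c\neq c_*$, whp,
\begin{equation}
\label{static}
\Ds(\lfloor c\log n\rfloor)=\one_{\{c<c_*\}}+o(1).
\end{equation}
Then, for every positive $c\neq c_*$, whp,
\begin{equation}
\D(\lfloor c\log n\rfloor)=\e^{-\sigma_n\beta c^2/2}\,\one_{\{c<c_*\}}+o(1).
\end{equation}
\end{theorem}

\begin{remark}
The static cutoff \eqref{static} is known in the standard cases. Let the degrees be i.i.d., conditioned on an even sum, with a fixed law on $\{3,4,\dots\}$ that has an exponential tail. By \cite[Theorem 2]{BLPS} (see also~\cite{BLP}), the static walk from a uniform vertex has cutoff at $c_*\log n$, where $1/c_*$ is the product of the speed and the dimension of harmonic measure on the limiting Galton--Watson tree. Here $\rho_n=O(1/n)$ in probability and $\pi(A)\leq\sqrt{\rho_n|A|}$, so the same holds for a starting point with law $\pi$. Theorem~\ref{thm:slow} thus applies conditionally on the degrees. For $d$-regular graphs, $c_*=d/((d-2)\log(d-1))$ by~\cite{LS}. Our proofs are unchanged if $\mu_n$ is conditioned throughout on an event of probability bounded away from zero, such as simplicity of the initial graph in these examples.
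\end{remark}

For regular graphs we have a formula that also covers non-vanishing $\alpha_n$ and degree $2$.

\begin{theorem}[{\bf Area formula for regular graphs}]
\label{thm:regular}
Let all degrees be equal to a fixed $d\geq2$, and let $|S_s|$ be the distance from its starting point of simple random walk on the $d$-regular tree at time $s$. Let $T^2=o(k)$, and if $d\geq3$ let also $T=o(\log n)$. Then whp, uniformly in $t\leq T$,
\begin{equation}
\label{area}
\D(t)=\expec\Big[(1-\alpha_n)^{|S_1|+\dots+|S_t|}\Big]+o(1).
\end{equation}
In particular, if $d=2$ and $n^{-3/7}\ll\alpha_n\ll1$, then, for all $\varepsilon\in(0,1)$, whp,
\begin{equation}
\label{airy}
\tmix^n(\varepsilon;\eta,x)=[1+o(1)]\,\Psi^{-1}(\varepsilon)\,\alpha_n^{-2/3},\qquad
\Psi(c)=\expec\Big[\e^{-\int_0^c|B_u|\,\mathrm{d}u}\Big],
\end{equation}
where $B$ is standard Brownian motion.
\end{theorem}

\subsection{Discussion}

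{\bf 1.}
The constant $\sigma_n$ is the speed of the walk on the Galton--Watson tree that approximates the graph, as computed by Lyons, Pemantle and Peres~\cite{LPP}. At time $t$ the loop-erased path has about $\sigma_nt$ edges, and the $i$th of these is first crossed at about time $i/\sigma_n$. These times add up to about $\sigma_nt^2/2$, which explains the profile. So for fast dynamics the degrees matter only through their mean, whereas no general closed form is known for the static constant $c_*$. On cubic graphs, backtracking slows mixing down by a factor $3$ in the static model and by $\sqrt3$ under fast dynamics.

\medskip\noindent
{\bf 2.}
For the walk without backtracking $|S_s|=s$, and the right-hand side of \eqref{area} becomes the profile $(1-\alpha_n)^{t(t+1)/2}$ of~\cite{AGHH1}. Our comparison lemma covers that walk as well, with an explicit error for all degree sequences satisfying (D1); see Remark~\ref{rem:nb}. Unlike in~\cite{AGHH1}, the scale $\alpha_n^{-1/2}$ requires an assumption such as (D2), as \eqref{airy} shows. The function $\Psi$ was expressed in terms of Airy functions by Kac~\cite{Kac}.

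\medskip\noindent
{\bf 3.}
A rewired edge leads to an almost uniform half-edge. For irregular degrees, however, conditioning on escape biases this half-edge towards neighbourhoods from which escape is easy. We therefore do not look for a strong stationary time. We show that the bias is bounded, and remove it during the last $o(t)$ steps.

\medskip\noindent
{\bf 4.}
Comparing path probabilities with those of a walk that makes uniform jumps is an idea of \cite{AGHH1,AGHH2,AGHHN}. Our auxiliary walk differs in that it remembers its jumps and can undo them. Rewiring was modelled by the disappearance of edges in a regular tree in~\cite{ABHHQ}, in order to study meeting times. The use of expansion to pass from a density bound to mixing follows~\cite{BLPS}.

\medskip\noindent
{\bf 5.}
For irregular graphs we do not treat $\sigma_n\to0$ or non-vanishing $\alpha_n$. Nor do we treat the profile inside the cutoff window, worst-case initial states, or the walk conditioned on the whole graph process.

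\subsection{Outline}

Section~\ref{S2} defines the auxiliary walk, states the key proposition, and derives Theorems~\ref{thm:fast} and~\ref{thm:slow} from it. The proposition is proved in three steps. Section~\ref{S3} compares the true walk with the auxiliary one, Section~\ref{S4} gives the local and global estimates on the graph, and Section~\ref{S5} combines them. Section~\ref{S6} proves Theorem~\ref{thm:regular}.

\section{Displacement decomposition}
\label{S2}

Fix $(\eta,x)$. The \emph{unfolded walk} builds a tree of \emph{nodes} and \emph{links} as it moves. Each node is labelled by a vertex $v$ and has one \emph{port} for each half-edge in $H(v)$. Different nodes may have the same label. A link joins two ports and has a \emph{birth time}. Initially there is one node, the root, labelled $x$. Step $s\geq1$ goes as follows.
\begin{enumerate}
\item The walk picks a uniform port of its current node, say the one for the half-edge $h_s$. Let $s'$ be the last time the link at this port was crossed, with $s'=0$ if the port has no link.
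\item With probability $(1-\alpha)^{s-s'}$ there is no refresh. If the port has no link, it is linked to the port $\eta(h_s)$ of a new node labelled $v(\eta(h_s))$, with birth time $0$.
\item For each $u\in\{s'+1,\dots,s\}$, with probability $\alpha(1-\alpha)^{s-u}$ there is a \emph{refresh} with birth time $u$. The link at the port, if any, is deleted together with everything behind it. A uniform $z\in H$ is drawn, and the port is linked to the port $z$ of a new node labelled $v(z)$. This link is called \emph{fresh}.
\item The walk crosses the link that is now at the chosen port.
\end{enumerate}
The probabilities in 2 and 3 add up to $1$. Given the past, a step $s\leq T$ is a refresh with probability at most $\alpha T$.

The \emph{parent} of a node is the node from which it was created, and its \emph{entry port} is the port at which it was attached. A node is \emph{displaced} if it or one of its ancestors was created by a refresh. Let $\hX_t$ be the label of the node occupied at time $t$, and let $E_t$ be the event that this node is displaced. Write $\hP$ for the law of the unfolded walk, and $\hD(t)=\|\hP(\hX_t\in\cdot)-\pi\|_{\TV}$. Given a time horizon $T$, we denote by $u_e$ the birth time of the link $e$, and by $a_e$ and $b_e$ the first and last steps up to $T$ that cross it.

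\begin{proposition}[{\bf Closeness to stationarity and probability of displacement}]
\label{prop}
Assume Condition~{\rm\ref{cond}}, and let $T=T(n)$ satisfy
\begin{equation}
\label{horizon}
T\to\infty,\qquad \Gamma:=\sup_n\alpha_nT^2<\infty,\qquad \rho_nT^2\to0 .
\end{equation}
Then, whp,
\begin{align}
&\max_{t\leq T}|\D(t)-\hD(t)|=o(1),\label{P1}\\
&\hP(E_T^c)=\e^{-\sigma_n\alpha_nT^2/2}+o(1),\label{P2}\\
&\|\hP(\hX_T\in\cdot\,,E_T)-\hP(E_T)\,\pi\|_1=o(1).\label{P3}
\end{align}
If $\Ds(T')=o(1)$ whp for some $T'$ with $T-T'\to\infty$, then, whp,
\begin{equation}
\hD(T)=o(1).\label{P4}
\end{equation}
If instead $\Ds(T)=1-o(1)$ whp, then, whp,
\begin{equation}
\min_{t\leq T}\hD(t)\geq\hP(E_T^c)-o(1).\label{P5}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems~{\rm\ref{thm:fast}} and~{\rm\ref{thm:slow}}]
By \eqref{P3}, $\hD(T)\leq\hP(E_T^c)+o(1)$. So if \eqref{horizon} holds and $\Ds(T)=1-o(1)$ whp, then \eqref{P1}, \eqref{P2} and \eqref{P5} give, whp,
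\begin{equation}
\label{profile}
\D(T)=\e^{-\sigma\alpha T^2/2}+o(1),\qquad \min_{t\leq T}\D(t)=\e^{-\sigma\alpha T^2/2}+o(1).
\end{equation}
Taking $T=\lfloor c\log n\rfloor$ proves Theorem~\ref{thm:slow} for $c<c_*$. For $c>c_*$, use \eqref{P1} and \eqref{P4} with $T'=\lfloor\frac12(c+c_*)\log n\rfloor$.

For Theorem~\ref{thm:fast}, let $T=\Theta(\alpha^{-1/2})$. By \eqref{fast}, $T\to\infty$ and $T\lambda=o(\log\ell)$. Since $\lambda\geq\log2$, also $T=o(\log\ell)$. The vertices of degree at least $\sqrt\ell$ have $\pi$-mass at most $2\lambda/\log\ell$. Hence $\rho\leq\ell^{-1/2}+(2\lambda/\log\ell)^2$, and \eqref{horizon} holds.

Next, the static walk $\widetilde X$ from $x$ satisfies
\[
P_\eta^T(x,\widetilde X_T)/\pi(\widetilde X_T)\geq\ell\prod_{s=0}^Td(\widetilde X_s)^{-1}.
\]
When $x$ has law $\pi$, the sum $\sum_{s=0}^T\log d(\widetilde X_s)$ has mean $(T+1)\lambda=o(\log\ell)$. By Markov's inequality, $\widetilde X_T$ lies with probability $1-o(1)$ in the set $\{y\colon P_\eta^T(x,y)\geq\sqrt\ell\,\pi(y)\}$, whose $\pi$-mass is at most $\ell^{-1/2}$. Thus $\Ds(T)=1-o(1)$ whp, and \eqref{profile} gives the claimed profile.

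Finally, fix $\delta\in(0,1)$ and let $T_\pm=\lfloor(1\pm\delta)\sqrt{2\log(1/\varepsilon)/(\sigma\alpha)}\rfloor$. By \eqref{profile}, whp $\D(T_+)<\varepsilon<\min_{t\leq T_-}\D(t)$, so that $T_-<\tmix^n(\varepsilon;\eta,x)\leq T_+$.
\end{proof}

\section{Pathwise probabilities}
\label{S3}

In this section only (D1) is assumed. To both walks we attach a \emph{record} $\omega=(h_s,h_s',u_s)_{s=1}^T$. For the true walk, $h_s'=C_s(h_s)$, and $u_s$ is the largest $u\leq s$ with $h_s\in R_u$, or $0$ if there is none. For the unfolded walk, step $s$ crosses a link from a port $h_s$ to a port $h_s'$, and $u_s$ is the birth time of this link. In both cases the position at time $s$ is $v(h_s')$.

The record determines the whole history of the unfolded walk, because step $s$ is a refresh precisely when $u_s>s'$. Call a record of the unfolded walk \emph{simple} if all nodes, deleted or not, have different labels. Let $J$ be the number of fresh links and let $U=\sum_e(b_e-u_e)$, in both cases counting deleted links as well.

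The first lemma adapts \cite[Lemma 3.2]{AGHH1} to paths that reuse half-edges.

\begin{lemma}[{\bf Lower bound for simple records}]
\label{lem:record}
If $T\leq m/2$, then for all $(\eta,x)$ and all simple $\omega$,
\[
\prob_{\eta,x}(\omega)\geq[1-\xi(\omega)]\,\hP(\omega),\qquad
\xi(\omega)=\frac{4J^2}{k}+\frac{2\alpha TU}{(1-\alpha)m}.
\]
\end{lemma}

\begin{proof}
We may assume that $\xi(\omega)<1$. Multiplying the one-step probabilities gives
\begin{equation}
\label{hatrecord}
\hP(\omega)=(\alpha/\ell)^J(1-\alpha)^U\prod_{s=1}^Td(v(h_s))^{-1}.
\end{equation}
Since $\omega$ is simple, we can regard links as pairs of half-edges. Those with $u_e=0$ are edges of $\eta$. Two links that share a half-edge were attached to the same port one after the other, so their intervals $[u_e,b_e]$ are disjoint.

Fix $u\in\{1,\dots,T\}$. Call $e$ \emph{protected} if $u_e<u\leq b_e$, and \emph{due} if $u_e=u$. Let $w_u$ and $j_u$ be the numbers of such links. These $w_u+j_u$ pairs are disjoint. Moreover, $w_u\leq T$, $\sum_uw_u=U$ and $\sum_uj_u=J$. Let $F_u$ be the event that no half-edge of a protected link is in $R_u$, and that every due link is contained in $R_u$ and is an edge of $C_u$. On $F_1\cap\dots\cap F_T$, the true walk has record $\omega$ if it picks $h_1,\dots,h_T$. Hence
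\begin{equation}
\label{truerecord}
\prob_{\eta,x}(\omega)\geq\prob_{\eta,x}(F_1\cap\dots\cap F_T)\prod_{s=1}^Td(v(h_s))^{-1}.
\end{equation}

Condition on a history of the graph up to time $u-1$ for which $F_1,\dots,F_{u-1}$ occur, and write $w=w_u$ and $j=j_u$. The protected links are edges of $C_{u-1}$. From $\xi(\omega)<1$ we get $k<m-w$ and $2j<k$. No protected link is cut with probability
\[
\prod_{i=0}^{w-1}\Big(1-\frac k{m-i}\Big)\geq(1-\alpha)^w\Big(1-\frac{\alpha w}{(1-\alpha)(m-w)}\Big)^w
\geq(1-\alpha)^w\Big(1-\frac{2\alpha Tw}{(1-\alpha)m}\Big).
\]
Given this, the cut edges form a uniform $k$-subset of the unprotected edges. The half-edges of the due links lie in at most $2j$ edges of $C_{u-1}$, all unprotected. These are all cut with probability at least $((k-2j)/m)^{2j}$. The $j$ required pairs are then formed with probability at least $(2k)^{-j}$. The product of the last two bounds is
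\[
(\alpha/\ell)^j(1-2j/k)^{2j}\geq(\alpha/\ell)^j(1-4j^2/k).
\]
Multiply over $u$, use $\sum_uj_u^2\leq J^2$, and compare \eqref{truerecord} with \eqref{hatrecord}.
\end{proof}

\begin{lemma}[{\bf Comparison with the unfolded walk}]
\label{lem:compare}
For every $T\geq1$, the $\mu_n$-mean of the total variation distance between the laws of the record under $\prob_{\eta,x}$ and under $\hP$ is at most
\begin{equation}
\label{error}
3\rho T^2+4\min\big\{T^2/k,\ \rho T^2(1+\alpha T^2)\big\}.
\end{equation}
In particular, \eqref{P1} holds.
\end{lemma}

\begin{proof}
Note that $1/m\leq1/n\leq\rho$. If $T>m/2$, then \eqref{error} exceeds $1$. Otherwise, by Lemma~\ref{lem:record}, the distance is at most $\hP(\omega\text{ is not simple})$ plus the mean of $\xi$ under $\hP$.

Step $s$ contributes $s-\max\{s',u_s\}$ to $U$, and this is at least $i$ with probability at most $(1-\alpha)^i$. So $U$ has mean at most $T(1-\alpha)/\alpha$, and the second term of $\xi$ has mean at most $2T^2/m\leq2\rho T^2$. The mean of $J^2$ is at most $\min\{T^2,\alpha T^2+\alpha^2T^4\}$, and $\alpha/k=1/m\leq\rho$. This accounts for the minimum in \eqref{error}.

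It remains to bound the averaged probability that $\omega$ is not simple. Let $z_0,\dots,z_T$ be i.i.d.\ uniform half-edges, put $x=v(z_0)$, and expose $\eta$ only when needed. If step $s$ is a refresh, use $z=z_s$. If step $s$ needs an unexposed value $\eta(h_s)$, take $z_s$, unless $z_s$ equals $h_s$ or is already paired. In that case draw uniformly from the unpaired half-edges other than $h_s$. This produces the correct law. Suppose that $v(z_0),\dots,v(z_T)$ are distinct. By induction, the exposed pairs are exactly the links with birth time $0$, a port without a link is unexposed, and a node created at step $s$ has entry port $z_s$. Hence $\omega$ is simple, except with probability at most $\binom{T+1}2\rho\leq\rho T^2$.
\end{proof}

\begin{remark}
\label{rem:nb}
Both proofs apply to the walk without backtracking of~\cite{AGHH1}, whose position at time $t$ is the half-edge $h_{t+1}$. One takes $h_1=z_0$ and forbids the entry port, which changes only the common factor in \eqref{hatrecord} and \eqref{truerecord}. Now $s'=0$ at every step, so the steps are refreshes independently with probabilities $1-(1-\alpha)^s$. After a refresh the position is uniform on $H$, and it stays so. For that walk, the dynamic distance at time $T$ therefore equals $(1-\alpha)^{T(T+1)/2}$ times the static distance, up to an error whose mean absolute value is at most \eqref{error}. This is a quantitative form of the product formula of~\cite{AGHHN} for the present dynamics.
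\end{remark}

\section{Tree-like structure and expansion of the configuration model}
\label{S4}

In this section and the next we assume Condition~\ref{cond} and \eqref{horizon}. Discarding finitely many $n$, we may suppose that $\sigma_n\geq\sigma_*>0$.

Let $D$ be the degree of a vertex with law $\pi$, so that $\expec[1-2/D]=\sigma$. Let $\mathcal T$ be the random tree with root $o$ whose degrees are i.i.d.\ copies of $D$. Let $Y$ and $Y'$ be simple random walks from $o$, independent given $\mathcal T$, and put $Y_{-s}=Y'_s$. Up to isomorphism, the law of the unrooted tree with the path $(Y_s)_{s\in\mathbb Z}$ is invariant under time shifts and time reversal \cite[Section 3]{LPP}. Indeed, the symmetry $s\mapsto-s$ is clear, and the symmetry $s\mapsto1-s$ holds because the edge $\{Y_0,Y_1\}$ joins two i.i.d.\ Galton--Watson trees.

For a fixed law of $D$, the speed is identified in~\cite{LPP}. Our law depends on $n$, so we need a uniform estimate. It comes from a forward--backward martingale decomposition in the manner of Lyons and Zheng~\cite{LZ}.

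\begin{lemma}[{\bf Uniform law of large numbers}]
\label{lem:speed}
For all $t\geq1$, $\expec[(\dist(o,Y_t)-\sigma t)^2]\leq49t$.
\end{lemma}

\begin{proof}
Put $g(v)=1-2/d(v)\in[0,1]$ and $f=g-\sigma$. Then
\begin{equation}
\label{doob}
\dist(o,Y_t)=M_t+\sum_{s=0}^{t-1}g(Y_s)+N_t,\qquad N_t=\frac2{d(o)}\sum_{s=0}^{t-1}\one_{\{Y_s=o\}},
\end{equation}
where $(M_t)$ is a martingale with $\expec[M_t^2]\leq t$. At the last time $r<t$ with $Y_r=o$, \eqref{doob} gives $N_r\leq-M_r$. Hence $N_t\leq1+\max_{r\leq t}|M_r|$, and $\|M_t+N_t\|_2\leq1+3\sqrt t$ by Doob's inequality. It remains to bound $\sum_{s<t}f(Y_s)$.

For neighbours $v,w$ in $\mathcal T$, let $\phi_j(v,w)$ be the mean of $f$, given $\mathcal T$, after $j$ further steps of a non-backtracking walk that has just moved from $v$ to $w$. If $w$ is a child of $v$, then $\phi_j(v,w)$ is a weighted sum of the values of $f$ in the $j$th generation below $w$. Given the degrees in the earlier generations, the weights are fixed and the values are i.i.d.\ and centred. The squared weights have expected sum $(\expec[1/(D-1)])^j$. So the $\phi_j(v,w)$ are martingale differences, and
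\[
\sum_{j\geq0}\expec[\phi_j(v,w)^2]=\frac{\mathrm{Var}(1-2/D)}{\expec[(D-2)/(D-1)]}\leq\frac\sigma\sigma=1 .
\]
Thus $\phi(v,w)=\sum_{j\geq0}\phi_j(v,w)$ converges almost surely and has $L^2$-norm at most $1$. The series also converges for edges directed towards $o$, since a non-backtracking walk moves towards $o$ for a bounded number of steps and away from $o$ thereafter. Writing $\sim$ for adjacency, we have
\[
\phi(w,v)=f(v)+\frac1{d(v)-1}\sum_{y\sim v,\,y\neq w}\phi(v,y).
\]
Summing over $w\sim v$ shows that the antisymmetric function $\theta(v,w)=\phi(w,v)-\phi(v,w)$ satisfies $\sum_{w\sim v}\theta(v,w)=d(v)f(v)$. By stationarity and reversibility, $\|\theta(Y_s,Y_{s+1})\|_2\leq2$.

It follows that $\sum_{s<t}[\theta(Y_s,Y_{s+1})-f(Y_s)]$ is a martingale with $L^2$-norm at most $2\sqrt t$. By reversibility, the same bound holds for $\sum_{s<t}[\theta(Y_{s+1},Y_s)-f(Y_{s+1})]$. When the two sums are added, $\theta$ cancels and $-2\sum_{s<t}f(Y_s)+f(Y_0)-f(Y_t)$ is left. So $\|\sum_{s<t}f(Y_s)\|_2\leq2\sqrt t+\frac12$. Altogether, $\|\dist(o,Y_t)-\sigma t\|_2\leq5\sqrt t+\frac32\leq7\sqrt t$.
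\end{proof}

For an edge $e$ crossed by $Y$ during steps $1,\dots,T$, let $a_e$ and $b_e$ again denote the first and last such steps. Put $\chi(L)=\sup_n\prob(Y_s=o\text{ for some }s\geq L)$.

\begin{lemma}[{\bf Late returns are rare}]
\label{lem:return}
We have $\lim_{L\to\infty}\chi(L)=0$ and
\begin{equation}
\label{returns}
\expec\big[\#\{e\colon b_e\geq a_e+L\}\big]\leq T\chi(L),\qquad \expec\Big[\sum_e(b_e-a_e)\Big]=o(T^2).
\end{equation}
The expected number of edges crossed by both $Y$ and $Y'$ in their first $T$ steps is $o(T)$.
\end{lemma}

\begin{proof}
If $Y_s=o$ for some $j^2\leq s<(j+1)^2$, then $\dist(o,Y_{j^2})\leq2j$. For $j\geq4/\sigma_*$ this has probability at most $196/(\sigma_*j)^2$, by Lemma~\ref{lem:speed}. This bound is summable in $j$, so $\chi(L)\to0$.

If $a_e=s$ and $b_e\geq s+L$, then $Y$ visits $Y_{s-1}$ at some time $\geq s-1+L$. By stationarity this has probability at most $\chi(L)$, which gives the first bound in \eqref{returns}. The second expectation is then at most $TL+T^2\chi(L)$ for every $L$.

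If $Y'$ crosses $\{Y_{s-1},Y_s\}$, then the path $Y_s,Y_{s-1},\dots,Y_0,Y_1',\dots$ is at its starting point at some time $\geq s$. So the expected number of common edges is at most $\sum_{s\leq T}\chi(s)=o(T)$.
\end{proof}

Given the walks, \emph{mark} each step $s\in\{1,\dots,T\}$ of $Y$ independently with probability $1-(1-\alpha)^{s-s'}$. Here $s'$ is the previous step of $Y$ across the same edge, or $0$ if there is none. Mark the steps of $Y'$ in the same way, independently.

\begin{lemma}[{\bf Coupling with marked walks}]
\label{lem:couple}
Draw $(\eta,x)$ from $\mu_n$, and run two conditionally independent unfolded walks for $T$ steps. They can be coupled with $Y$ and $Y'$ such that, with probability $1-o(1)$, the following holds for each of them. No link is deleted, the path through the nodes is isomorphic to the corresponding path in $\mathcal T$, and the refreshes are the marked steps.
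\end{lemma}

\begin{proof}
Run the two unfolded walks one after the other. Expose $\eta$ as in the proof of Lemma~\ref{lem:compare}, now using $z_0,\dots,z_{2T}$. The degrees $d(v(z_i))$ are i.i.d.\ copies of $D$. Use them to expose $\mathcal T$ along $Y$ and $Y'$, and use the same choices of ports and the same coins in both constructions for as long as they agree. Suppose that
\begin{itemize}
\item[(a)] the vertices $v(z_i)$ are distinct;
\item[(b)] no step with $s'>0$ is marked;
\item[(c)] no edge crossed by both walks is first crossed, by either of them, at a marked step.
\end{itemize}
Then the constructions agree, by induction on the steps. A step along an edge that the same walk has crossed before follows the existing link, by (b). A step of $Y'$ along an edge crossed so far only by $Y$ uses the same edge of $\eta$ as the first walk did, by (c). A step along an edge that neither walk has crossed uses a new $z_i$ as entry port, whether marked or not, by (a).

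Assumption (a) fails with probability at most $\binom{2T+1}2\rho=o(1)$. By Lemma~\ref{lem:return}, (b) fails with probability at most $2\alpha\,\expec[\sum_e(b_e-a_e)]=o(1)$, and (c) with probability at most $2\alpha T\cdot o(T)=o(1)$.
\end{proof}

We turn to the global structure of $\eta$. Under Condition~\ref{cond} the graph may be disconnected, so there need not be a spectral gap. It will be enough that large sets expand and that the graph is far from bipartite. The next lemma gives both, by a first moment argument of the classical type~\cite{Bol}.

\begin{lemma}[{\bf Expansion of large sets}]
\label{lem:expand}
For every $\delta\in(0,\frac12)$ there is a $\gamma>0$ such that, with probability $1-o(1)$, all $A,B\subseteq V$ with $\delta\leq\pi(A)\leq1-\delta$ satisfy
\begin{equation}
\label{expand}
\#\big\{h\in H\colon\one_A(v(h))\neq\one_B(v(\eta(h)))\big\}\geq\gamma\ell .
\end{equation}
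\end{lemma}

\begin{proof}
Fix $A,B$ and $\gamma\in(0,1)$. Give the vertex $v$ and its half-edges the type $i(v)=(\one_A(v),\one_B(v))$. Let $q_i$ be the fraction of half-edges of type $i$, so that $\max_iq_i\leq1-\delta$. Write $\bar i$ for the type $i$ with its two coordinates swapped, and call a pair of types $(i,j)$ \emph{bad} if $j\neq\bar i$. If \eqref{expand} fails, then fewer than $\gamma\ell$ edges have a bad pair of types.

Generate $\eta$ by listing $H$ in uniform order and pairing positions $2r-1$ and $2r$ for each $r$. The resulting word of types is uniform among the words with frequencies $q$. By the usual bound on multinomial coefficients, there are at least $(\ell+1)^{-4}\prod_iq_i^{-\ell q_i}$ of these.

Give the pair $(i,j)$ weight $\gamma\sqrt{q_iq_j}$ if it is bad, and $\sqrt{q_iq_j}$ otherwise. By Cauchy--Schwarz these weights sum to at most $1+4\gamma$. Give a word the product of the weights of its $m$ pairs, so that all words together weigh at most $\e^{2\gamma\ell}$. A word with frequencies $q$ and fewer than $\gamma\ell$ bad pairs weighs at least $\gamma^{\gamma\ell}\prod_iq_i^{\ell q_i/2}$. This bounds the number of such words, and shows that \eqref{expand} fails with probability at most
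\[
(\ell+1)^4(\e^2/\gamma)^{\gamma\ell}\prod_iq_i^{\ell q_i/2}
=(\ell+1)^4(\e^2/\gamma)^{\gamma\ell}\prod_{v\in V}q_{i(v)}^{d(v)/2}.
\]
By (D1), the sum of the last product over all $(A,B)$ with a given $q$ is at most
\[
\prod_{v\in V}\sum_iq_i^{d(v)/2}\leq\prod_{v\in V}(1-\delta)^{(d(v)-2)/2}=(1-\delta)^{\sigma\ell/2}.
\]
There are at most $(\ell+1)^4$ values of $q$. It therefore suffices to take $\gamma$ so small that $(\e^2/\gamma)^\gamma(1-\delta)^{\sigma_*/2}<1$.
\end{proof}

\begin{lemma}[{\bf Bounded densities flatten}]
\label{lem:flat}
If $M=M(n)\to\infty$, then whp
\[
\kappa_\eta(M):=\sup_{f\colon V\to[0,1]}\|P_\eta^Mf-\pi(f)\|_{L^1(\pi)}=o(1).
\]
\end{lemma}

\begin{proof}
Fix $\delta$, and let $\eta$ satisfy the conclusion of Lemma~\ref{lem:expand}. The numbers $\|P_\eta^jf\|^2_{L^2(\pi)}$ are non-increasing in $j$ and lie in $[0,1]$. So there is a $j<M$ for which $g=P_\eta^jf$ satisfies
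\[
\frac1\ell\sum_{h\in H}\big[g(v(h))-(P_\eta g)(v(\eta(h)))\big]^2=\|g\|_{L^2(\pi)}^2-\|P_\eta g\|_{L^2(\pi)}^2\leq\frac1M ,
\]
where the equality uses reversibility. Put $A_r=\{g>r\}$ and $B_r=\{P_\eta g>r\}$. By Cauchy--Schwarz,
\[
\int_0^1\frac1\ell\,\#\big\{h\colon\one_{A_r}(v(h))\neq\one_{B_r}(v(\eta(h)))\big\}\,\mathrm{d}r
=\frac1\ell\sum_h\big|g(v(h))-(P_\eta g)(v(\eta(h)))\big|\leq\frac1{\sqrt M}.
\]
Hence the set of $r$ with $\delta\leq\pi(A_r)\leq1-\delta$ has measure at most $1/(\gamma\sqrt M)$. Since $P_\eta$ contracts $L^1(\pi)$,
\begin{align*}
\|P_\eta^Mf-\pi(f)\|_{L^1(\pi)}&\leq\sum_{v,w}\pi(v)\pi(w)|g(v)-g(w)|\\
&=2\int_0^1\pi(A_r)[1-\pi(A_r)]\,\mathrm{d}r\leq2\delta+\frac1{\gamma\sqrt M}.
\end{align*}
Let $n\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\section{Closeness to stationarity and probability of displacement}
\label{S5}

We now prove the remaining four claims of Proposition~\ref{prop}.

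\begin{proof}[$\bullet$ Proof of \eqref{P2}]
Write $[v,w]$ for the set of edges on the geodesic from $v$ to $w$ in $\mathcal T$. Put $Z=\sum_{e\in[o,Y_T]}a_e$, and define $Z'$ from $Y'$ in the same way. On the event in Lemma~\ref{lem:couple}, $E_T^c$ occurs for the first walk precisely when no edge of $[o,Y_T]$ is first crossed at a marked step, and likewise for the second walk. Hence
\begin{equation}
\label{moments}
\expec_{\mu_n}\big[\hP(E_T^c)\big]=\expec[(1-\alpha)^Z]+o(1),\qquad
\expec_{\mu_n}\big[\hP(E_T^c)^2\big]=\expec[(1-\alpha)^{Z+Z'}]+o(1).
\end{equation}
We have $Z=\sum_{s=0}^{T-1}\#\{e\in[o,Y_T]\colon a_e>s\}$. An edge with $a_e>s$ does not separate $o$ from $Y_s$, so it lies in $[o,Y_T]$ if and only if it lies in $[Y_s,Y_T]$. The other edges of $[Y_s,Y_T]$ satisfy $a_e\leq s<b_e$. Therefore
\[
0\leq\sum_{s=0}^{T-1}\dist(Y_s,Y_T)-Z\leq\sum_e(b_e-a_e).
\]
By stationarity and Lemma~\ref{lem:speed}, the sum of distances is within $7T^{3/2}$ of $\sigma T(T+1)/2$ in $L^1$. With \eqref{returns} this gives $\expec|Z-\sigma T^2/2|=o(T^2)$. Since $\alpha\to0$ and $\alpha T^2\leq\Gamma$, the two moments in \eqref{moments} are $p+o(1)$ and $p^2+o(1)$, where $p=\e^{-\sigma\alpha T^2/2}$. Chebyshev's inequality completes the proof.
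\end{proof}

For the other claims we cut out of the path the short periods in which the walk goes back and forth over a fresh link. Fix $L\in\mathbb N$, and let $G_L$ be the event that, up to time $T$,
\begin{itemize}
\item[(G1)] no link is deleted;
\item[(G2)] there are at most $L$ refreshes;
\item[(G3)] any two refreshes are at least $L$ steps apart;
\item[(G4)] $b_e<a_e+L$ for every fresh link $e$.
\end{itemize}
For $t\leq T$, let $G_{L,t}$ be the event that $G_L$ occurs and that there is no refresh in $(t-L,t]$. Put
\[
\Delta_L=\hP(G_L^c)+(L+\sqrt T)\,\alpha T ,
\]
so that $\hP(G_{L,t}^c)\leq\Delta_L$ for all $t\leq T$.

Conditions (G2) and (G3) fail with probabilities at most $\Gamma/L$ and $TL(\alpha T)^2=o(1)$. By Lemmas~\ref{lem:return} and~\ref{lem:couple}, conditions (G1) and (G4) fail with averaged probability at most $\alpha T\cdot T\chi(L)+o(1)$. Hence
\begin{equation}
\label{Delta}
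\lim_{L\to\infty}\limsup_{n\to\infty}\expec_{\mu_n}[\Delta_L]=0 .
\end{equation}

\begin{lemma}[{\bf Domination}]
\label{lem:dom}
Let $K=\e^{\Gamma L}$. For all $(\eta,x)$, $t\leq T$ and $y\in V$,
\begin{align}
\hP(\hX_t=y,\,G_{L,t},\,E_t)&\leq K\pi(y),\label{dom1}\\
\hP(\hX_t=y,\,G_{L,t},\,E_t^c)&\leq K\sum_{r=(t-L^2)\vee0}^tP_\eta^r(x,y).\label{dom2}
\end{align}
Moreover, $G_{L,t}\cap E_t\subseteq E_T$.
\end{lemma}

\begin{proof}
Call the set of steps $\{a_e,\dots,b_e\}$ the \emph{window} of the fresh link $e$. On $G_{L,t}$, the windows of the fresh links created up to time $t$ are disjoint intervals $I_1<\dots<I_j$ in $\{1,\dots,t\}$, with $j\leq L$ and $|I_i|\leq L$. By (G1) the nodes form a tree, and a window begins and ends with a crossing of its link. So a window of even length ends at the node where it began. A window of odd length ends at the node created at its first step, and the walk stays beyond that link until time $T$. Thus $E_t$ occurs precisely when some $|I_i|$ is odd, and then $E_T$ occurs too.

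Fix such a list of intervals, and let $r_0,\dots,r_j\geq0$ be the numbers of steps in $\{1,\dots,t\}$ before, between and after them. Let $Q_i$ be the identity matrix if $|I_i|$ is even, and the matrix with all rows equal to $\pi$ if $|I_i|$ is odd. We claim that
\begin{equation}
\label{windows}
\hP(\hX_t=y,\,G_{L,t},\,\text{the windows are }I_1,\dots,I_j)\leq(\alpha T)^j\,\big(P_\eta^{r_0}Q_1P_\eta^{r_1}\cdots Q_jP_\eta^{r_j}\big)(x,y).
\end{equation}
Indeed, a step outside the windows crosses a link that is not fresh, and so follows an edge of $\eta$. Given the past and the current label $v$, the probability of doing so and arriving at the label $w$ is at most $P_\eta(v,w)$. The first step of a window is a refresh. This has conditional probability at most $\alpha T$, and uses an independent uniform half-edge $z$. If $v$ is the label before the window, then the label at its end must be $v$ when $|I_i|$ is even and $v(z)$ when $|I_i|$ is odd. So the conditional probability that these requirements are met, with final label $w$, is at most $\alpha T\,Q_i(v,w)$. Multiplying the bounds and summing over the intermediate labels gives \eqref{windows}.

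If some $|I_i|$ is odd, then the matrix entry in \eqref{windows} is $\pi(y)$. Otherwise it is $P_\eta^r(x,y)$ with $t-L^2\leq r\leq t$. There are at most $(TL)^j/j!$ lists of $j$ intervals, and $\sum_j(\alpha T^2L)^j/j!\leq K$.
\end{proof}

\begin{proof}[$\bullet$ Proof of \eqref{P3}]
Let $M\to\infty$ with $M\leq\sqrt T$, and put $t=T-M$. Write $\nu_s=\hP(\hX_s\in\cdot\,,E_s)$, and $|\nu|$ for the mass of a measure $\nu$. Start a static walk from $\hX_t$ at time $t$, and let it pick the same half-edges as the unfolded walk for as long as their positions agree. With probability at least $1-\Delta_L$, the event $G_L$ occurs and there is no refresh in $(t-L,T]$. Then no fresh link is crossed in $(t,T]$, so the two walks agree at time $T$, and $E_T$ occurs if and only if $E_t$ does. Hence
\[
\|\nu_T-\nu_tP_\eta^M\|_1\leq2\Delta_L,\qquad \big||\nu_T|-|\nu_t|\big|\leq\Delta_L .
\]
For $K'>0$, split $\nu_t$ into $\nu_t\wedge K'\pi$ and $(\nu_t-K'\pi)_+$. The first part has density $K'f$ with respect to $\pi$, where $0\leq f\leq1$. By reversibility its density after $M$ static steps is $K'P_\eta^Mf$. Therefore
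\begin{equation}
\label{smooth}
\big\|\nu_T-|\nu_T|\pi\big\|_1\leq3\Delta_L+K'\kappa_\eta(M)+2\big|(\nu_t-K'\pi)_+\big| .
\end{equation}
For $K'=K$, the last term is at most $2\Delta_L$ by \eqref{dom1}. Let $n\to\infty$ and then $L\to\infty$, using Lemma~\ref{lem:flat} and \eqref{Delta}.
\end{proof}

\begin{proof}[$\bullet$ Proof of \eqref{P4}]
The derivation of \eqref{smooth} also applies to $\nu_s=\hP(\hX_s\in\cdot)$. Choose $M$ as above with, in addition, $M\leq(T-T')/2$. Then $t-L^2\geq T'$ for large $n$. The static distance is non-increasing in time, so $|(P_\eta^r(x,\cdot)-\pi)_+|\leq\Ds(T')$ for $r\geq T'$. Adding \eqref{dom1} and \eqref{dom2}, we find for $K'=K(L^2+2)$ that
\[
\big|(\nu_t-K'\pi)_+\big|\leq\Delta_L+K(L^2+1)\,\Ds(T').
\]
Insert this into \eqref{smooth}, and let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proof}[$\bullet$ Proof of \eqref{P5}]
Put $\zeta=1-\Ds(T)$. For every $r\leq T$ we have $\Ds(r)\geq1-\zeta$, so there is a set $A_r$ with $\pi(A_r)\leq\zeta$ and $P_\eta^r(x,A_r^c)\leq\zeta$. Fix $t\leq T$, and let $A$ be the union of the $A_r$ over $(t-L^2)\vee0\leq r\leq t$. By the last claim of Lemma~\ref{lem:dom}, $\hP(G_{L,t}\cap E_t^c)\geq\hP(E_T^c)-\Delta_L$. Summing \eqref{dom2} over $y\notin A$, we obtain
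\[
\hD(t)\geq\hP(\hX_t\in A)-\pi(A)\geq\hP(E_T^c)-\Delta_L-(K+1)(L^2+1)\,\zeta .
\]
The right-hand side does not depend on $t$. Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Regular graphs}
\label{S6}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:regular}}]
Here $\rho=1/n$ and $k=O(n)$, so \eqref{error} tends to zero. By Lemma~\ref{lem:compare} it suffices to prove \eqref{area} for $\hD(t)$.

We construct the unfolded walk from a simple random walk $S$ on the $d$-regular tree. A node created at time $s$ is placed at $S_s$. Its ports are matched with the edges at $S_s$ uniformly at random, subject, if $s\geq1$, to the entry port being matched with $\{S_{s-1},S_s\}$. At step $s$ the walk picks the port of its current node that is matched with $\{S_{s-1},S_s\}$. This gives the correct law. The pattern of nodes, links and refreshes is independent of the matchings and of the uniform half-edges drawn at the refreshes.

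Fix $t\leq T$ and condition on $S$. Call a step $s\leq t$ \emph{inward} if it brings $S$ closer to $S_t$, and \emph{outward} otherwise. Let $r$ be the last inward step that is a refresh, with $r=0$ if there is none. After time $r$ the path follows the geodesic from $S_r$ to $S_t$, interrupted by excursions. Each excursion begins with an outward step and ends with the next step across the same edge, which is inward. By induction on its length, an excursion without inward refreshes returns along the link by which it left. Consequently, each step of the geodesic uses a port without a link, and creates a child of the current node without a refresh. The node occupied at time $t$ descends in this way from the node created at time $r$ (the root if $r=0$). In particular, $E_t=\{r\geq1\}$.

If $r\geq1$, then the node created at time $r$ has a uniform entry half-edge. Along the geodesic, an entry half-edge $z$ is followed by $\eta(h)$, where $h$ is uniform in $H(v(z))\setminus\{z\}$. This transition preserves the uniform law on $H$. Hence
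\begin{equation}
\label{exact}
\hP(\hX_t\in\cdot\,,E_t)=\hP(E_t)\,\pi .
\end{equation}

Given that no earlier inward step was a refresh, an inward step $s$ is not a refresh with probability $(1-\alpha)^{s-s'}$. By the observation on excursions, $s'$ is the previous step of $S$ across the same edge, or $0$ if there is none. The times $s',\dots,s-1$ form a maximal period during which this edge separates the walk from $S_t$, and each such period ends with an inward step. So the exponents $s-s'$ add up to $\sum_{s=0}^{t-1}\dist(S_s,S_t)$. Reversing time, we get
\begin{equation}
\label{exactarea}
\hP(E_t^c)=\expec\big[(1-\alpha)^{|S_1|+\dots+|S_t|}\big].
\end{equation}
On $E_t^c$, the vertex $\hX_t$ lies within distance $T$ of $x$ in $\eta$. This ball has at most $2T+1$ vertices if $d=2$, and at most $d^{T+1}$ if $d\geq3$, so its $\pi$-mass is $o(1)$. Together with \eqref{exact} this gives $\hD(t)=\hP(E_t^c)+o(1)$ uniformly in $t\leq T$, and \eqref{area} follows from \eqref{exactarea}.

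Finally, let $d=2$ and $T=\lfloor c\,\alpha^{-2/3}\rfloor$ with $c>0$. Since $k=\alpha n$, the assumption $\alpha\gg n^{-3/7}$ gives $T^2=o(k)$. By Donsker's theorem, $\alpha\sum_{s\leq T}|S_s|$ converges in law to $\int_0^c|B_u|\,\mathrm{d}u$. So \eqref{exactarea} at $t=T$ tends to $\Psi(c)$. The right-hand side of \eqref{exactarea} is non-increasing in $t$, and $\Psi$ is continuous and decreases strictly from $1$ to $0$. This proves \eqref{airy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHHQ}
L.~Avena, R.~Baldasso, R.S.~Hazra, F.~den Hollander and M.~Quattropani,
The voter model on random regular graphs with random rewiring, arXiv:2501.08703.

\bibitem{AGHH1}
L.~Avena, H.~G\"ulda\c{s}, R.~van der Hofstad and F.~den Hollander,
Mixing times of random walks on dynamic configuration models,
Ann.\ Appl.\ Probab.\ 28 (2018), arXiv:1606.07639.

\bibitem{AGHH2}
L.~Avena, H.~G\"ulda\c{s}, R.~van der Hofstad and F.~den Hollander,
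Random walks on dynamic configuration models: a trichotomy,
Stochastic Process.\ Appl.\ 129 (2019), arXiv:1803.04824.

\bibitem{AGHHN}
L.~Avena, H.~G\"ulda\c{s}, R.~van der Hofstad, F.~den Hollander and O.~Nagy,
Linking the mixing times of random walks on static and dynamic random graphs,
Stochastic Process.\ Appl.\ 153 (2022), arXiv:2012.11012.

\bibitem{BLP}
A.~Ben-Hamou, E.~Lubetzky and Y.~Peres,
Comparing mixing times on sparse random graphs, arXiv:1707.04784.

\bibitem{BHS}
A.~Ben-Hamou and J.~Salez,
Cutoff for nonbacktracking random walks on sparse random graphs, Ann.\ Probab.\ 45 (2017).

\bibitem{BLPS}
N.~Berestycki, E.~Lubetzky, Y.~Peres and A.~Sly,
Random walks on the random graph, Ann.\ Probab.\ 46 (2018), arXiv:1504.01999.

\bibitem{Bol}
B.~Bollob\'as,
The isoperimetric number of random regular graphs, European J.\ Combin.\ 9 (1988).

\bibitem{CQ}
P.~Caputo and M.~Quattropani,
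Mixing time trichotomy in regenerating dynamic digraphs, arXiv:1911.07025.

\bibitem{Kac}
M.~Kac,
On the average of a certain Wiener functional and a related limit theorem in calculus of probability,
Trans.\ Amer.\ Math.\ Soc.\ 59 (1946).

\bibitem{LS}
E.~Lubetzky and A.~Sly,
Cutoff phenomena for random walks on random regular graphs, Duke Math.\ J.\ 153 (2010).

\bibitem{LPP}
R.~Lyons, R.~Pemantle and Y.~Peres,
Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure,
Ergodic Theory Dynam.\ Systems 15 (1995).

\bibitem{LZ}
T.J.~Lyons and W.~Zheng,
A crossing estimate for the canonical process on a Dirichlet space and a tightness result,
Ast\'erisque 157--158 (1988).

\bibitem{OS}
S.~Olesker-Taylor and P.~Sousi,
Cutoff for random walk on dynamical Erd\H{o}s--R\'enyi graph, arXiv:1807.04719.

\bibitem{PSS}
Y.~Peres, A.~Stauffer and J.E.~Steif,
Random walks on dynamical percolation: mixing times, mean squared displacement and hitting times,
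Probab.\ Theory Related Fields 162 (2015).

\end{thebibliography}

\end{document}
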